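\documentclass[11pt]{amsart}

\usepackage{fullpage}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\newcommand{\SO}{\mathrm{SO}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\area}{\operatorname{area}}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}

\title{A short proof of exponential maximal lattice growth in $\SO(1,n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Raimbault's theorem that there are exponentially many
noncommensurable hyperbolic $n$-manifolds of the same volume. The gluing
hypersurfaces are recognised by linear algebra, so the arithmetic pieces need
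not be shown to be noncommensurable.
\end{abstract}

\maketitle

\section{Introduction}

Gromov and Piatetski-Shapiro \cite{GPS} obtained nonarithmetic hyperbolic
manifolds by gluing pieces of arithmetic ones. Raimbault
\cite[Theorem 1.1]{Rai} arranged many such pieces in a circle and deduced the
following theorem (stated there for large $m$). The purpose of this note is to
give a simpler proof of it.

\begin{theo}\label{main}
For each $n\ge3$ there is a constant $K$ with the following property. For every
integer $m\ge1$ there are $2^m$ closed, orientable, nonarithmetic hyperbolic
$n$-manifolds which are pairwise noncommensurable and have the same volume
$v\le Km$.
\end{theo}

Here two manifolds are commensurable if they have isometric finite covers. The
lower bound for the growth of maximal lattices in \cite{Rai} comes from the
following immediate consequence.

\begin{cor}
For $v\ge K$, the closed hyperbolic $n$-manifolds of volume at most $v$ fall
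into at least $2^{\lfloor v/K\rfloor}$ commensurability classes.
\end{cor}

Gelander and Levit \cite{GL} later raised this bound to $v^{cv}$, which we do
not attempt to recover. Their proof and Raimbault's, as well as the recent
variant for manifolds with boundary in \cite{DV}, rest on three ingredients.
\begin{enumerate}
\item Noncommensurable arithmetic manifolds containing a common hypersurface.
For even $n$ they are told apart by Hasse--Witt invariants. This step is
delicate: \cite[Section 4.2]{GL} points out and repairs a gap in the
computation of \cite{Rai}.
\item Zariski-density of the fundamental group of the overlap of two pieces,
combined with the commensurability criterion of \cite[1.6]{GPS}.
\item Nonseparating hypersurfaces, supplied by the work of Millson
\cite{Millson} or Lubotzky \cite{Lub}. In \cite{GL} this step uses strong
approximation.
\end{enumerate}

The proof below uses none of these. Each lift of a piece to $\HH^n$ comes with
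a $\mathbb{Q}(\sqrt2)$-structure on $\RR^{n+1}$. A convexity argument shows that
this structure is, up to a scalar, unchanged by commensurabilities. It jumps
exactly where two different pieces meet, for the sole reason that a certain
number of norm $8$ is not a square. So a commensurability respects these
hypersurfaces, and the gluing pattern can then be read off from volumes. The
pieces themselves are cut from two explicit congruence manifolds of level $3$,
in the same way for all $n$.

Besides textbook facts on convex sets and limit sets, we quote three classical
results: the compactness criterion for arithmetic quotients, Minkowski's lemma
on torsion, and (only for nonarithmeticity) the density of the commensurator of
an arithmetic lattice.

\subsection*{Attribution}
Gluing two kinds of pieces according to a word comes from \cite{7S} and
\cite{Rai}, and so does the plan of comparing two decompositions of a common
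cover. Marking one place in the pattern is an idea of \cite{GL}. The ratio of
boundary area to volume is used to distinguish pieces of hybrids in \cite{DV}.
That a nonsquare ratio of coefficients suffices for \emph{nonarithmeticity}
goes back to the even-dimensional case of \cite{GPS}, and Mila
\cite[Theorem 4.1]{Mila} explains it by computing trace fields. The
contribution here is to use this obstruction locally, to locate the gluing
hypersurfaces, with Lemma \ref{convex} as an elementary substitute for
\cite[1.6, 1.7]{GPS}. The congruence argument for embeddedness in Section
\ref{construction} is the standard one (cf.\ \cite{Millson,GPS}).

\section{Gluing blocks}

\subsection{Two arithmetic blocks}

Let $e_0,\ldots,e_n$ be the standard basis of $\RR^{n+1}$, and put
\[
q=x_0^2+\cdots+x_{n-1}^2-\sqrt2\,x_n^2,\qquad
\HH^n=\{q=-1,\ x_n>0\},\qquad H=\HH^n\cap\{x_0=0\}.
\]
We view the isometry group $G$ of $\HH^n$ as a group of linear maps of
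$\RR^{n+1}$. Let $k=\mathbb{Q}(\sqrt2)$. A \emph{$k$-structure} is the $k$-span
of a basis of $\RR^{n+1}$. Two $k$-structures $V,V'$ are \emph{proportional} if
$V'=tV$ for some $t\in\RR^*$. We set
\[
a_1=2+\sqrt2,\qquad a_2=12+8\sqrt2,\qquad
V_i=k\sqrt{a_i}\,e_0\oplus ke_1\oplus\cdots\oplus ke_n .
\]
\emph{The structures $V_1$ and $V_2$ are not proportional.} Indeed, if
$V_2=tV_1$ then $te_1\in V_2$, so $t\in k$ and $V_1=V_2$. Then $a_2/a_1$ is a
square in $k$, which is impossible since its norm is $16/2=8$.

The following blocks are constructed in Section \ref{construction}.

\begin{prop}\label{blocks}
There are a closed connected hyperbolic $(n-1)$-manifold
$\Sigma=\Lambda\backslash H$ and, for $i=1,2$,
\begin{itemize}
\item a closed orientable hyperbolic manifold $X_i=\Gamma_i\backslash\HH^n$
such that $\Gamma_i$ preserves $V_i$,
\item a compact connected hyperbolic $n$-manifold $N_i$ with totally geodesic
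boundary $\Sigma\sqcup\Sigma$,
\item a local isometry $N_i\to X_i$,
\end{itemize}
such that on each boundary component of $N_i$ the resulting map $\Sigma\to X_i$
has the form $\Lambda x\mapsto\Gamma_igx$, for some $g\in G$ preserving $V_i$.
\end{prop}

\subsection{Manifolds of equal volume}

Call the two blocks $A$ and $B$, in such a way that $\vol(A)\ge\vol(B)$, and
choose a left and a right boundary component for each. A word in $A,B$ stands
for the manifold obtained by gluing copies of the blocks in a row, always by
the identity of $\Sigma$. For $\alpha\in\{1,2\}^m$ let $M_\alpha$ be the
double, along its whole boundary, of
\[
A^{s}\,B\,A^{\alpha_1}B\,A^{\alpha_2}B\cdots A^{\alpha_m}B,
\qquad\text{where } s=2m+2-(\alpha_1+\cdots+\alpha_m)\ge2 .
\]
This is a closed connected hyperbolic manifold. It is orientable, being the
double of a row of orientable blocks. The next result is proved in Section
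\ref{noncomm}.

\begin{prop}\label{distinct}
The manifolds $M_\alpha$, $\alpha\in\{1,2\}^m$, are nonarithmetic and pairwise
noncommensurable.
\end{prop}

\begin{proof}[Proof of Theorem \ref{main}]
The word above has $2m+2$ letters $A$ and $m+1$ letters $B$, whatever $\alpha$
is. Hence the $2^m$ manifolds of Proposition \ref{distinct} all have volume
\[
2(m+1)\bigl(2\vol(A)+\vol(B)\bigr)\le 12\vol(A)\,m. \qedhere
\]
\end{proof}

\section{Noncommensurability}\label{noncomm}

\subsection{Three lemmas}

\begin{lem}\label{convex}
Let $C\subset\HH^n$ be a closed convex set with nonempty interior, each point
of which is the midpoint of a nontrivial geodesic segment in $C$. Let
$\Delta\subset G$ be a discrete group which preserves $C$ and acts cocompactly
on it. Then any two $\Delta$-invariant $k$-structures are proportional.
\end{lem}

\begin{proof}
In the Klein model the closure of $C$ is a compact convex set, so it is the
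convex hull of its extreme points. By hypothesis these all lie in the ideal
boundary $\partial_\infty C$. As $C$ has nonempty interior, the isotropic lines
forming $\partial_\infty C$ span $\RR^{n+1}$. By cocompactness
$\partial_\infty C$ is the limit set of $\Delta$. Thus $\Delta$ is
nonelementary, so it contains a loxodromic element, and the orbit of the
attracting fixed point $\xi$ of this element is dense in $\partial_\infty C$
(see \cite[Chapter 12]{Rat}).

Let $f$ be an endomorphism of $\RR^{n+1}$ commuting with $\Delta$. The line
$\xi$ is the eigenspace for the largest eigenvalue of the loxodromic element,
so $f$ acts on it by a scalar $t$. The subspace $\ker(f-t)$ is
$\Delta$-invariant and contains $\xi$, so it contains every line of
$\partial_\infty C$. Therefore $f=t$.

Now let $V,V'$ be invariant $k$-structures. Write $f$ as a matrix, using a
basis of $V$ in the source and a basis of $V'$ in the target. The equations
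$f\delta=\delta f$, $\delta\in\Delta$, form a homogeneous linear system with
coefficients in $k$. It has a nonzero real solution, the identity map, hence a
nonzero solution over $k$. This solution maps $V$ into $V'$ and is a scalar
$t\ne0$. Comparing dimensions gives $tV=V'$.
\end{proof}

Let $p:\HH^n\to M_\alpha$ be a locally isometric covering, with deck group
$\Gamma$. The copies of $\Sigma$ along which blocks were glued lift to a
locally finite family of disjoint hyperplanes, the \emph{walls}. They cut
$\HH^n$ into closed convex \emph{tiles}, each of which covers a block. A
\emph{seam} is a copy of $\Sigma$ in $M_\alpha$ with $A$ on one side and $B$ on
the other. We write $S_\alpha$ for the union of the seams.

\begin{lem}\label{jump}
One can attach a $k$-structure $V_T$ to each tile $T$ so that:
\begin{enumerate}
\item[(i)] $V_{\gamma T}=\gamma V_T$ for all $\gamma\in\Gamma$;
\item[(ii)] the structures on the two sides of a wall are nonproportional if
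and only if the wall lies over a seam.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that $T$ covers a copy of $N_i$. Since $T$ is simply connected, the
local isometry $T\to N_i\to X_i$ is $x\mapsto\Gamma_ih_Tx$ for some $h_T\in G$,
unique up to left multiplication by $\Gamma_i$. Put $V_T=h_T^{-1}V_i$. We may
take $h_{\gamma T}=h_T\gamma^{-1}$, which gives (i).

Given a wall $R$, choose $h\in G$ with $hR=H$ such that the covering
$R\to\Sigma$ is $x\mapsto\Lambda hx$. Let $T$ be either of the tiles adjacent
to $R$, covering a copy of $N_i$. By Proposition \ref{blocks} we can choose
$h_T$ to agree on $R$ with $gh$, for some $g$ preserving $V_i$. Then $h_T$ is
$gh$ or $g\sigma h$, where $\sigma$ is the reflection in $H$. As $\sigma$ also
preserves $V_i$, we get $V_T=h^{-1}V_i$. The same $h$ serves for both sides of
$R$, and $V_1,V_2$ are not proportional, so (ii) follows.
\end{proof}

\begin{lem}\label{seams}
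Let $p:\HH^n\to M_\alpha$ and $p':\HH^n\to M_\beta$ be locally isometric
coverings, with deck groups $\Gamma$ and $\Gamma'$. If $\Gamma\cap\Gamma'$ has
finite index in both, then $p^{-1}(S_\alpha)=(p')^{-1}(S_\beta)$.
\end{lem}

\begin{proof}
Let $T$ be a tile for $p$ and $T'$ a tile for $p'$ whose interiors meet, and
put $C=T\cap T'$. Near any of its points, $C$ is an intersection of at most two
half-spaces. Since $n\ge3$, two hyperplanes through a point have a geodesic
through that point in common. So every point of $C$ is the midpoint of a
nontrivial segment in $C$.

Let $\Delta$ be the stabiliser of the pair $(T,T')$ in $\Gamma\cap\Gamma'$, and
let $D$ be a compact set whose translates under $\Gamma\cap\Gamma'$ cover
$\HH^n$. Only finitely many pairs $(\gamma T,\gamma T')$ with
$\gamma\in\Gamma\cap\Gamma'$ have both members meeting $D$, say those given by
$\gamma_1,\ldots,\gamma_r$. Then every $\Delta$-orbit in $C$ meets
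$\bigcup_j\gamma_j^{-1}D$, so $\Delta$ is cocompact on $C$. By Lemma
\ref{jump}(i) it preserves $V_T$ and $V_{T'}$. By Lemma \ref{convex} these are
proportional.

Colour each point lying on no wall of $p$ or $p'$ by the proportionality class
of the structure of its tile. We have shown that $p$ and $p'$ give the same
colouring. By Lemma \ref{jump}(ii), both $p^{-1}(S_\alpha)$ and
$(p')^{-1}(S_\beta)$ consist of the points all of whose neighbourhoods contain
two colours.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Proposition \ref{distinct}]
If $g\in G$ commensurates the deck group $\Gamma$ of $p:\HH^n\to M_\alpha$,
then Lemma \ref{seams} applied to $p$ and $p\circ g^{-1}$ shows that $g$
preserves $p^{-1}(S_\alpha)$. This is a nonempty proper closed subset of
$\HH^n$. The commensurator of an arithmetic lattice contains a dense subgroup
of the identity component of $G$ (see \cite{Borel} or
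\cite[Section 6.2]{Zim}), so it preserves no such set. Hence $M_\alpha$ is
nonarithmetic.

Now let $W$ be a connected finite cover of $M_\alpha$, possibly $M_\alpha$
itself. Cutting $W$ along the preimage of $S_\alpha$ gives finitely many
connected \emph{chambers}. Define the \emph{weight} of a chamber $Y$ to be
\[
2\area(\Sigma)\,\vol(Y)/\area(\partial Y).
\]
Define its \emph{depth} to be the least number of cuts that a path must cross
to go from $Y$ to a chamber of maximal weight. A chamber of $W$ finitely covers
a chamber of $M_\alpha$, so the two have the same weight. They also have the
same depth, because paths can be projected and lifted.

In $M_\alpha$ the chambers form a cycle, and their weights are their volumes.
One chamber consists of $2s\ge4$ copies of $A$. All the others consist of at
most two blocks, so this is the only chamber of maximal weight. Leaving it in
either direction we meet chambers isometric to
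\[
B,\ A^{\alpha_1},\ B,\ A^{\alpha_2},\ \ldots,\ B,\ A^{\alpha_m},
\]
and then the opposite chamber, made of two copies of $B$. Consequently, for
$1\le j\le m$, the manifold $W$ has chambers of depth $2j$, and they all have
weight $\alpha_j\vol(A)$.

If $W$ also covers $M_\beta$, then by Lemma \ref{seams} the two coverings
define the same chambers in $W$, hence the same weights and depths. So
$\alpha_j=\beta_j$ for all $j$.
\end{proof}

\section{Arithmetic manifolds with two disjoint hypersurfaces}
\label{construction}

Let $\OO=\mathbb{Z}[\sqrt2]$. We use the compactness criterion \cite{BHC,MT} in
the following form: if a quadratic form over $\OO$ has signature $(d,1)$ and
its Galois conjugate is positive definite, then its group of automorphisms over
$\OO$ is a cocompact lattice in $\mathrm{O}(d,1)$. We also use Minkowski's
lemma that the kernel of
$\mathrm{GL}_r(\mathbb{Z})\to\mathrm{GL}_r(\mathbb{Z}/3)$ is torsion-free.

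\begin{proof}[Proof of Proposition \ref{blocks}]
Fix $i$ and drop it from the notation. We write matrices in the basis
$\sqrt a\,e_0,e_1,\ldots,e_n$, in which
\[
q=ay_0^2+y_1^2+\cdots+y_{n-1}^2-\sqrt2\,y_n^2 .
\]
Let $G_\OO$ be the group of elements of $G$ preserving the $\OO$-span of this
basis; it preserves $V$. Since $a$ is totally positive, $G_\OO$ is a cocompact
lattice. Its normal subgroup
$\Gamma=\{\gamma\in G_\OO:\gamma\equiv I\bmod 3\}$ is torsion-free and consists
of matrices of determinant $1$. So $X=\Gamma\backslash\HH^n$ is a closed
orientable manifold. The stabiliser $\Lambda$ of $e_0$ in $\Gamma$ is the
corresponding group of level $3$ for the form
$y_1^2+\cdots+y_{n-1}^2-\sqrt2\,y_n^2$. Thus $\Sigma=\Lambda\backslash H$ is
closed and does not depend on $i$.

For $\gamma\in G_\OO$ let $c=\langle\gamma e_0,e_0\rangle\in\OO$ be its top
left entry. We claim that
\begin{equation}\label{corner}
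\gamma H\cap H\ne\emptyset\quad\Longrightarrow\quad
c=0\ \text{ or }\ \gamma e_0=\pm e_0 .
\end{equation}
Indeed, the unit vectors $e_0$ and $\gamma e_0$ are then orthogonal to a common
point of $\HH^n$. The Cauchy--Schwarz inequality gives $|c|\le1$, with equality
only if $\gamma e_0=\pm e_0$. The Galois conjugate of $\gamma$ preserves a
positive definite diagonal form, so the conjugate $\bar c$ satisfies
$|\bar c|\le1$. Since $c\bar c$ is an integer, either $c=0$ or $|c|=1$.

For $\gamma\in\Gamma$ we have $c\equiv1\bmod3$, so by \eqref{corner} the
hyperplane $\gamma H$ meets $H$ only if $\gamma\in\Lambda$. Hence $\Sigma$
embeds in $X$ as a two-sided totally geodesic hypersurface.

Put $u=1+\sqrt2$ if $i=1$ and $u=3+2\sqrt2$ if $i=2$. In both cases
$u^2-\sqrt2\,a=1$, so the map
\[
g:(y_0,y_n)\longmapsto(uy_0+\sqrt2\,y_n,\ ay_0+uy_n),
\]
with the other coordinates unchanged, belongs to $G_\OO$. It normalises
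$\Gamma$ and so induces an isometry of $X$. For $\gamma\in\Gamma g$ we have
$c\equiv u\not\equiv0,\pm1\bmod3$. By \eqref{corner}, the hypersurface
$g\Sigma$ is disjoint from $\Sigma$.

If $\Sigma$ does not separate $X$, let $N$ be $X$ cut open along $\Sigma$.
Otherwise $g\Sigma$ separates $X$ as well, and we let $N$ be the closure of the
component of $X\setminus(\Sigma\cup g\Sigma)$ lying between the two. In either
case $N$ is connected, it maps to $X$ by a local isometry, and it has two
boundary components. Each of them is identified with $\Sigma$ by the identity
or by $g$, both of which preserve $V$.
\end{proof}

\end{document}
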